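\documentclass[12pt,a4paper]{article}

\title{The Latency of Percolation on the Hypercube,\\
       and its Distortion in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\renewcommand{\P}{\mathbb P}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the least latency (load plus dilation
plus congestion) of an embedding of the hypercube $H_n$ in its bond
percolation $H_{n,p}$. For $p=n^{-\alpha}$ it is of order $n^\alpha$ when
$\alpha<1/2$, and of order $n^{3\alpha-1}$ when $1/2<\alpha<1$. For $p=c/n$
it is of order $n^2$, for every $c>1$. This answers a question of Angel and
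Benjamini, who expected super-polynomial growth for $\alpha>1/2$. We also find
a phase transition in the opposite direction: the giant component embeds in
$L_1$ with distortion $O(\log n)$ when $\alpha<1/2$, and its distortion is
$n^{2\alpha-1+o(1)}$ when $1/2<\alpha<1$. At $p=c/n$ the distortion is of
order $n$, the largest possible for a metric space of this size.
\end{abstract}

\section{Introduction}

Let $H_n$ be the graph on $\{0,1\}^n$ in which $x$ is adjacent to $x+e_i$ for
every coordinate $i$, with addition modulo 2. It has $N=2^n$ vertices. Declare
each edge open with probability $p$, independently, and let $H_{n,p}$ be the
graph of open edges. We write $d$ for the distance in $H_n$ and $d_p$ for the
distance in $H_{n,p}$. Thinking of $H_{n,p}$ as a network most of whose links
have failed, we ask how well it can do the work of the intact network.

H{\aa}stad, Leighton and Newman \cite{hln} proved that for constant $p$ the
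damaged cube can simulate the intact one with constant slowdown. Angel and
Benjamini \cite{ab} considered $p=n^{-\alpha}$. They showed that $H_n$ maps
into $H_{n,p}$ with bounded metric distortion if $\alpha<1/2$, while the
distortion is at least a power of $n$ if $\alpha>1/2$. They deduced that the
latency is polynomial in the first case. They suggested that it is
super-polynomial in the second, and asked for its true size.

The question makes sense as soon as there is a giant component. Let $p=c/n$
with $c>1$. By Ajtai, Koml\'os and Szemer\'edi \cite{aks} and Bollob\'as,
Kohayakawa and {\L}uczak \cite{bkl}, with high probability the largest
component $\G$ has $(y(c)+o(1))N$ vertices and all others have $O(n)$. Here
$y(c)$ is the survival probability of a Poisson$(c)$ branching process. Erde,
Kang and Krivelevich \cite{ekk} proved that the expansion of $\G$ is inverse
polynomial in $n$. Anastos, Diskin, Lichev and Zhukovskii \cite{adlz} found its
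order, $1/n$, and showed that $\G$ has diameter $\Theta(n)$.

\begin{defn}
An {\em embedding} of $H_n$ in a graph $G$ consists of a map $f$ between the
vertex sets and, for each edge $xy$ of $H_n$, a path in $G$ from $f(x)$ to
$f(y)$. Its {\em load} is the largest size of a fibre of $f$. Its
{\em dilation} is the largest length of a path. Its {\em congestion} is the
largest number of paths through one edge. Its {\em latency} is the sum of
these three numbers.
\end{defn}

By \cite{lmr}, an embedding lets $G$ simulate a step of $H_n$ in time
proportional to the latency. The answer to our question is expressed through
\[
L=L(n,p)=\min\{k\ge1:\ (knp^2)^k\ge n\}.
\]
Note that $1/(np^2)\le L\le e/(np^2)+\log n+1$. We say that $p$ is {\em dense}
if $n^{\ep-1}\le p\le 1$ for a fixed $\ep>0$, and {\em sparse} if $p=c/n$ for a
fixed $c>1$. Constants may depend on $\ep$ or $c$. We write whp for ``with
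probability tending to 1 as $n\to\infty$''.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item If $p$ is dense or sparse, then whp $H_n$ has an embedding in $H_{n,p}$
with load $O(1)$, dilation $O(L)$ and congestion $O(L/p)$.
\item There is an absolute constant $c_0>0$ such that for any $p\ge1/n$, whp
every embedding of $H_n$ in $H_{n,p}$ has latency at least $c_0L/p$.
\end{enumerate}
\end{thm}

The least latency therefore has the following orders.
\[
\begin{array}{c|c|c|c}
p=n^{-\alpha},\ 0\le\alpha<\frac12 & p=n^{-1/2} &
p=n^{-\alpha},\ \frac12<\alpha<1 & p=c/n\\[2pt] \hline
\rule{0pt}{20pt} n^{\alpha} & \dfrac{\sqrt n\,\log n}{\log\log n} &
n^{3\alpha-1} & n^2
\end{array}
\]
The loss of a factor $1/p$ in bandwidth is to be expected. The theorem says
that there is no further loss for $\alpha<1/2$, and gives the further loss
exactly beyond that point. A polynomial bound can already be extracted from
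\cite{ekk,adlz} and the flow theorem of Leighton and Rao \cite{lr}. That route
gives $O(n^3)$ at $p=c/n$ and does not see the transition. We do not get the
exact order when $np\to\infty$ more slowly than every power of $n$. There,
monotonicity in $p$ shows that the latency is $n^{o(1)}L/p$.

Our second result reverses the direction of the map. The cube is a subset of
$L_1$, and we ask whether its giant component still resembles one. Let
$c_q(\G)$ be the infimum of $\mathrm{Lip}(F)\,\mathrm{Lip}(F^{-1})$ over
injections $F:(\G,d_p)\to L_q$. Bourgain's theorem \cite{bo} gives
$c_1\le c_2=O(\log M)$ for every metric space with $M$ points, and expanders
attain this bound \cite{llr}.

\begin{thm}\label{thm:L1}
If $p$ is dense or sparse, then for some constant $C$, whp
\[
L/C\le c_1(\G)\le CL\log n .
\]
If $p$ is sparse, then whp $c_1(\G)$ and $c_2(\G)$ are both of order $n$.
\end{thm}

So at $p=c/n$ the giant component is as hard to embed as an expander, although
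its expansion tends to 0. This has a consequence in coarse geometry. A family
of connected graphs {\em coarsely embeds} in a normed space if its members
have 1-Lipschitz maps $F$ with $\|F(x)-F(y)\|\ge\rho(\mathrm{dist}(x,y))$, for
a single increasing function $\rho\to\infty$. It {\em weakly contains an
expander} if there are bounded degree expanders $X_j$ and uniformly Lipschitz
maps from $X_j$ to members of the family, with all fibres of size $o(|X_j|)$.
The second property is the classical obstruction to the first in Hilbert
space. Arzhantseva and Tessera \cite{at} constructed bounded degree families
with neither property. We do not know of an earlier example with large girth.

\begin{cor}\label{cor:girth}
There is a family of finite connected graphs of bounded degree, with girth at
least a constant times the logarithm of the number of vertices, which neither
coarsely embeds in Hilbert space nor weakly contains an expander.
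\end{cor}

To prove Theorem~\ref{thm:main}(1) we first route most edges of the cube. As
in \cite{ab}, this is a second moment argument over paths that use their
directions twice. The paths in \cite{ab} return in a prescribed order, which
works only for $\alpha<1/2$. Ours return in a random order, and the main task
is to show that almost no edge carries much more than its share. In the sparse
case we use instead the sprinkling of \cite{aks} and the greedy spanner of
\cite{addjs}. We then pass from most edges to all of them using independent
parallel subcubes, a device also found in \cite{ab}.

For the lower bound, $H_{n,p}$ is nearly a tree at scales below $L$, and an
embedding with short paths would send too many of them through one vertex.
Theorem~\ref{thm:L1} holds because percolation preserves the large cuts of the
cube while it destroys the short cycles. This effect of random sparsification
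is familiar from integrality gaps, see e.g.\ \cite{cmm}.

A {\em routing} of a set $\Gamma$ of edges of $H_n$ assigns to each
$xy\in\Gamma$ a probability distribution on open paths from $x$ to $y$. Its
length is the largest length of a path used. Its congestion is the maximum,
over open edges, of the total probability with which the edge is used. For a
subcube $Q$, we write $E(Q)$ for its edge set.

\section{The Dense Case: $p\ge n^{\ep-1}$}

\begin{prop}\label{prop:dense}
Let $p$ be dense, let $\delta>0$, and let $Q$ be a subcube of dimension at
least $n/2$. For large $n$ there is a set $\Gamma\subset E(Q)$, determined by
the percolation in $Q$, with $\E|E(Q)\setminus\Gamma|\le\delta|E(Q)|$. It has
a routing inside $Q$ of length $O_\delta(L)$ and congestion $O_\delta(L/p)$.
\end{prop}

We may assume $\ep\le1/4$ and $\delta\le1$. Put $K=\lceil15/\ep\rceil$ and
$B=2K+1$. Divide all but fewer than $B$ of the coordinates of $Q$ into $B$
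{\em blocks} of equal size $m\ge n/(3B)$. Let $C_1=C_1(\ep,\delta)$ be large,
let $k$ be an even integer in $[C_1L,C_1L+2]$, and put $\ell=Bk$. Then
$k=O(n^{1-2\ep})$.

Let $q_j(h)$ be the probability that simple random walk on $H_m$ is, after $j$
steps, at a given vertex at distance $h$ from its starting point. Put
$\lambda=q_k(0)^{1/k}$.

\begin{lemma}\label{lem:walk}
\mbox{}
\begin{enumerate}
\item $\frac14\sqrt{k/m}\le\lambda\le\sqrt{k/m}$.
\item $q_j(h)\le\lambda^{j+h}$ whenever $j+h\le k$.
\item $q_j(0)\,q_{k-j}(0)\le 2q_k(0)/(k-1)$ for $0<j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The steps of a closed walk can be matched in pairs of equal direction. So the
number of closed walks of length $2j$ from a given vertex of $H_m$ is at most
\begin{equation}\label{eq:closed}
(2j-1)!!\,m^j\le(jm)^j .
\end{equation}
Conversely, into a closed walk of length $2j-2$ we can insert two steps in an
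unused direction, one of them at the start. This operation is injective, so
\begin{equation}\label{eq:insert}
q_{2j}(0)\ge\frac{2j-1}{2m}\,q_{2j-2}(0)\qquad(2j\le k).
\end{equation}
These bounds and $(k-1)!!\ge(k/2e)^{k/2}$ give (1).

By diagonalizing the walk, $q_{2j}(0)$ is the $2j$-th moment of the average of
$m$ random signs. Hence it is log-convex in $j$, and $q_{2j}(0)\le\lambda^{2j}$
for $2j\le k$. By log-convexity the product in (3) is largest at $j=2$, where
\eqref{eq:insert} applies.

Finally, $m^jq_j(h)/j!$ is the coefficient of $t^j$ in
$\sinh^h t\,\cosh^{m-h}t$. Since $\cosh^2=1+\sinh^2$, we get
$q_j(h)\le q_j(h-2)$. As $q_{j+1}(h-1)$ is an average of these two numbers,
$q_j(h)\le q_{j+1}(h-1)$. For $h=1$ this is an equality. Iterating gives
$q_j(h)\le q_{j+h}(0)$, and (2) follows.
\end{proof}

Put $\kappa=mp\lambda$. Lemma~\ref{lem:walk}(1) and the definition of $L$ give
\begin{equation}\label{eq:kappa}
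\lambda=O(n^{-\ep}),\qquad
\kappa\ge\sqrt{C_1/(48B)}\;n^{1/(2L)} .
\end{equation}

A {\em circuit} is a closed walk of length $\ell$ in $Q$ whose steps run
through the blocks in cyclic order, starting from any block. It is
{\em straight} if any two of its vertices that are $g\le\ell/2$ steps apart
along it are at distance at least $\min(g,K)$ in $H_n$. In particular a
straight circuit is a simple cycle. In the rest of this section we consider
only edges whose direction is in a block.

\begin{lemma}\label{lem:straight}
At least half of the circuits with a given first step are straight.
\end{lemma}

\begin{proof}
By symmetry we may fix only the starting vertex and starting block. The
projections of a uniform circuit to the blocks are then independent uniform
closed walks of length $k$. Fewer than $B$ consecutive steps lie in distinct
blocks, and so form a geodesic. An arc of $g$ steps, $B\le g\le\ell/2$, has
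between 1 and $k-1$ steps in each block. If its ends are at distance less than
$K$, it has zero displacement in at least three blocks. By
Lemma~\ref{lem:walk}(3) this has probability at most $(2B/(k-1))^3$. There are
at most $B^2k^2$ arcs, and $k\ge C_1$ is large.
\end{proof}

For an oriented edge $e$, let $\mu_e$ be the uniform measure on straight
circuits with first step $e$. The number of such circuits does not depend on
$e$.

\begin{lemma}\label{lem:overlap}
Let $\gamma$ be a straight circuit containing $e$, in either orientation. Let
$\gamma'$ have law $\mu_e$, and let $s$ be the number of edges other than $e$
that they share. Let $\mathcal F$ be the event that some shared edge is more
than $K$ steps from $e$ along $\gamma'$, in both directions. Then
\[
\E\,p^{-s}\le1+\delta/8,\qquad \E\,[p^{-s};\mathcal F]\le n^{-10}.
\]
\end{lemma}

\begin{proof}
Call a maximal run of steps of $\gamma'$ that are not edges of $\gamma$ an
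{\em excursion}. Its two ends are distinct vertices of $\gamma$. The
{\em skeleton} of $\gamma'$ lists the shared steps together with their times.
Consider a skeleton that arises from a straight circuit. Let its excursions
have lengths $g_i$, and let their ends be at distances $h_i$.

If an excursion has $j$ steps and displacement $h$ in some block, then
$h\le k-j$, because the remaining steps must undo the displacement. So
Lemma~\ref{lem:walk}(2) applies in each block. A walk that starts with $e$ and
continues with independent uniform steps in the prescribed blocks closes up
with probability $q_{k-1}(1)q_k(0)^{B-1}=\lambda^\ell$. Also
$\sum g_i=\ell-1-s$. By Lemma~\ref{lem:straight}, the skeleton contributes to
$\E p^{-s}$ at most twice
\[
p^{-s}m^{-s}\lambda^{-\ell}\prod_i\lambda^{g_i+h_i}
=\kappa^{-s}\lambda^{-1}\prod_i\lambda^{h_i}.
\]
Call this its weight. There is at most one skeleton with no excursion. Its
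weight is at most $4\sqrt n\,\kappa^{-k}\le n^{-12}$, by \eqref{eq:kappa}.

In any other skeleton mark a longest excursion. It takes the factor
$\lambda^{h-1}\le1$. Read the rest of the skeleton forwards and backwards from
$e$, as two sequences of {\em moves}, where a move is a shared step or an
excursion. These sequences determine the skeleton. The possibilities for the
next move are as follows.
\begin{itemize}
\item A shared step has weight $1/\kappa$. There is at most one choice, since
its block is prescribed and the two edges of $\gamma$ at a vertex lie in
different blocks.
\item An excursion with $g<K$ has $h=g$ and weight at most $\lambda$. Since
$\gamma$ is straight there are at most $2K$ choices for its far end, and this
end determines $g$.
\item An unmarked excursion with $g\ge K$ has $g\le\ell/2$. Since $\gamma'$ is
straight it has $h\ge K$, and so weight at most $\lambda^K$. There are at most
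$\ell^2$ choices.
\end{itemize}
The total weight of a move is thus at most
\[
w=1/\kappa+2K\lambda+\ell^2\lambda^K\le1/\kappa+n^{-\ep/2}.
\]
So the skeletons with $r$ moves have total weight at most $(r+1)w^r$. If
$s\ge1$ then $r\ge1$. Since $w$ is small when $C_1$ is large, the first claim
follows.

On $\mathcal F$ the complement of the marked excursion has more than $K$ steps.
If the marked excursion also has at least $K$ steps, its ends are at distance
at least $K$. Such skeletons have total weight at most
$2\lambda^{K-1}\le n^{-12}$. Otherwise every move has at most $K$ steps, and so
$r\ge k$. Such skeletons have total weight at most
\[
2(2w)^k\le2\max(4/\kappa,\,4n^{-\ep/2})^k\le n^{-12},
\]
by \eqref{eq:kappa} and $k\ge C_1L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
For a set $S$ of edges let $I(S)=p^{-|S|}$ if all of $S$ is open, and $I(S)=0$
otherwise. Then $\E I(S)=1$ and $\E I(S)I(S')=p^{-|S\cap S'|}$. If $\gamma$ is
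a straight circuit with first step $e$, let $\gamma^\circ$ be the path
$\gamma\setminus e$, and give $\gamma$ the mass $\mu_e(\gamma)I(\gamma^\circ)$.
By Lemma~\ref{lem:overlap}, the total mass of the circuits starting with $e$
has mean 1 and variance at most $\delta/8$. It is therefore at least $1/2$
with probability at least $1-\delta/2$.

For an oriented edge $e$ and $2\le t\le\ell$, let $Z=Z_{e,t}$ be the mass of
the circuits whose $t$-th step is $e$. Rotate these circuits to start with $e$.
Then $Z$ is the $\mu_e$-average of $I(\gamma^\circ)$, where $\gamma^\circ$ now
omits a step in a fixed position other than the first. Let $\sigma$ consist of
$e$ and the $K$ steps on each side of it. Put
$\sigma^\circ=\sigma\cap\gamma^\circ$, and let $Y$ be the $\mu_e$-average of
$I(\sigma^\circ)$. For independent $\gamma,\gamma'$ of law $\mu_e$,
\[
\E(Z-Y)^2=\E\Big[p^{-|\gamma^\circ\cap\gamma'^\circ|}
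-p^{-|\gamma^\circ\cap\sigma'^\circ|}-p^{-|\sigma^\circ\cap\gamma'^\circ|}
+p^{-|\sigma^\circ\cap\sigma'^\circ|}\Big].
\]
The bracket vanishes if all shared edges are in $\sigma\cap\sigma'$, and it is
always at most $p^{-1-s}$. By symmetry and Lemma~\ref{lem:overlap},
\[
\E(Z-Y)^2\le2n^{-10}/p,\qquad \E Z^2\le2/p .
\]

The steps of $\sigma$ lie in distinct blocks, so by symmetry those other than
$e$ have independent uniform directions. With probability at least $1-n^{-11}$,
every vertex within distance $K$ of $e$ has at most $2mp$ open edges in each
block. In that case $Y\le4^K/p$. Call the pair $(e,t)$ {\em overloaded} if
$Z>(4^K+1)/p$. By Chebyshev's inequality this has probability at most
$3pn^{-10}$. By Cauchy--Schwarz,
\[
\E[Z;\ (e,t)\text{ overloaded}]\le3n^{-5}.
\]

Discard every circuit whose $t$-th step $e$ gives an overloaded pair for some
$t$. The expected mass discarded is at most $3\ell n^{-5}=o(1)$ per oriented
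edge. Let $\Gamma$ consist of the edges that retain mass at least $1/4$ in one
of their orientations. Its complement has expected density at most
$\delta/2+o(1)$, including the directions outside the blocks. Normalizing the
retained masses gives a routing of $\Gamma$ of length $\ell-1$ and congestion
at most $8\ell(4^K+1)/p$.
\end{proof}

\section{The Sparse Case: $p=c/n$}

Here only a fraction of the vertices can be used. We set up notation that
covers the dense case as well. Reserve three disjoint sets $U_0,U_1,U_2$ of $2b$
coordinates each, where $b=\lfloor\beta n\rfloor$, and let $W$ be the set of
remaining coordinates. An {\em $r$-slice} is a subcube obtained by fixing the
coordinates in $U_r$.

In the sparse case choose $c'\in(1,c)$ and $\beta\le1/12$ with
$(1-6\beta)c'>1$. Write $H_{n,p}=G_1\cup G_2$, where $G_1,G_2$ are independent
percolations with parameters $c'/n$ and $p_2\ge(c-c')/n$. The {\em core}
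consists of the vertices joined to at least $n^2$ vertices by paths of $G_1$
with all directions in $W$. By \cite{aks}, each vertex is in the core with
probability at least some constant $\theta>0$. In the dense case take
$\beta=1/12$, $G_2=H_{n,p}$, $p_2=p$ and $\theta=1$, and let every vertex be in
the core. A {\em core edge} is an edge of $H_n$, open or not, with both ends in
the core.

\begin{lemma}\label{lem:resil}
Let $p$ be dense or sparse, and let $Q$ be $H_n$ or a slice. For every
$\delta>0$ there are $\eta,C>0$ such that whp the following holds. For every
set $D$ of at most $\eta p|E(Q)|$ edges, all but $\delta|E(Q)|$ of the core
edges of $Q$ have their ends joined in $Q$ by an open path of length at most
$Cn$ that avoids $D$.
\end{lemma}

\begin{proof}
Write $E=|E(Q)|$. In the sparse case condition on $G_1$, and take a spanning
tree of each of the components that define the core in $Q$. Cut these trees
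into edge-disjoint subtrees, called {\em pieces}, with between $M$ and $3M$
edges each. (While more than $3M$ edges remain, take a deepest vertex with at
least $M$ edges below it, and remove some of its branches with between $M$ and
$2M$ edges in total.) Assign each core vertex to a piece that contains it. In
the dense case the pieces are single vertices. In both cases there are at most
$P=\varphi p_2E$ pieces, where $\varphi>0$ is as small as we like if the
constant $M$ is large.

All but $o(E)$ core edges join vertices assigned to different pieces. View
these as a multigraph $\mathcal M$ on the pieces. For $F\subset\mathcal M$,
let $R(F)$ be the set of edges of $\mathcal M$ whose ends are not joined by a
path of at most $2n$ edges of $F$. Note that $R(F)$ is disjoint from $F$. We
claim that whp, for every $F\subset G_2\cap\mathcal M$ with $|F|\le2P$,
\begin{equation}\label{eq:finger}
|R(F)|\ge\delta E/2\quad\Longrightarrow\quad|R(F)\cap G_2|>\delta p_2E/4 .
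\end{equation}
Indeed, by Chernoff's bound the probability of a violation is at most
\[
\sum_{j\le2P}\frac{(p_2E)^j}{j!}\,e^{-\delta p_2E/16}
\le\Big(\frac e{2\varphi}\Big)^{2\varphi p_2E}e^{-\delta p_2E/16},
\]
which tends to 0 if $\varphi$ is small. In the sparse case we need one more
fact. For a small constant $\zeta$, whp every set of at most $\zeta|Q|$
vertices meets at most $\delta p_2E/8$ edges of $G_2$ in $Q$. This holds since
for each of the at most $2^{|Q|}$ sets the binomial tail is below $4^{-|Q|}$.

Given $D$, call an edge of $G_2\cap\mathcal M$ {\em usable} if it is not in $D$
and neither of its pieces contains an edge of $D$. At most $|D|$ pieces contain
such an edge. So if $\eta$ is small, at most $\delta p_2E/4$ edges of
$G_2\cap\mathcal M$ are unusable. Let $F$ be a maximal set of usable edges
with no cycle of length at most $2n+1$ in $\mathcal M$. Then $|F|\le2P$.
Otherwise $F$ would have a subgraph of minimal degree at least 3, in which a
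ball of radius $n$ has more than $2^n$ vertices. By maximality no usable edge
is in $R(F)$, so \eqref{eq:finger} gives $|R(F)|<\delta E/2$. Finally, a path
of at most $2n$ edges of $F$ can be completed inside its pieces to an open
path of length $O(Mn)$ that avoids $D$.
\end{proof}

\begin{prop}\label{prop:sparse}
Let $p$ be sparse, let $\delta>0$, and let $Q$ be a slice. There is a set
$\Gamma\subset E(Q)$, determined by the percolation in $Q$, that whp contains
all but $\delta|E(Q)|$ of the core edges of $Q$. It has a routing inside $Q$ of
length $O_\delta(L)$ and congestion $O_\delta(L/p)$.
\end{prop}

\begin{proof}
Take $\eta,C$ from Lemma~\ref{lem:resil}, and call an edge full once it carries
$\lceil Cn/(\eta p)\rceil$ paths. Go through the edges of $Q$ in order.
Whenever possible, join the two ends by an open path in $Q$ of length at most
$Cn$ with no full edge. At the end at most $\eta p|E(Q)|$ edges are full. Apply
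the lemma with $D$ the set of full edges, and recall that $L$ is of order $n$.
\end{proof}

\section{From Most Edges to All Edges}

Let $p$ be dense or sparse. Fix $r\in\{0,1,2\}$ and a small $\delta>0$. In each
$r$-slice apply Proposition~\ref{prop:dense} or~\ref{prop:sparse}, after first
conjugating by an independent random symmetry of the slice. This symmetry
consists of a uniform translation and uniform permutations of $W$ and of each
$U_{r'}$, $r'\ne r$. It respects the definition of the core, and each of its
orbits contains at least a fraction $\beta$ of the edges of the slice. Starting
with $\beta\delta/2$ in place of $\delta$, we obtain a set of edges $\Gamma_r$
with the following properties.
\begin{itemize}
\item $\Gamma_r$ has a routing of length $O(L)$ and congestion $O(L/p)$.
\item Inside an $r$-slice, the core and $\Gamma_r$ depend only on independent
randomness belonging to that slice.
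\item For each edge $e$ with direction outside $U_r$, the probability that $e$
is a core edge not in $\Gamma_r$ is at most $\delta$.
\end{itemize}
It remains to embed $H_n$ in $\Gamma_0\cup\Gamma_1\cup\Gamma_2$ at constant
cost.

Split each $U_r$ into halves $U_r',U_r''$ of size $b$, and let
$T_r=\{e_i+e_j:i\in U_r',\,j\in U_r''\}$. Put $\xi=\theta^8/64$. A core vertex
$u$ is {\em good} if, for $r=1,2$ and for both orderings $(X,Y)$ of the halves
of $U_r$, two conditions hold:
\begin{itemize}
\item $u+e_i$ is in the core for at least $\theta b/2$ of the $i\in X$;
\item for at most $\xi b^2$ pairs $(i,j)\in X\times Y$, the path
$u,\,u+e_i,\,u+e_i+e_j$ has its vertices in the core but is not contained in
$\Gamma_0$.
\end{itemize}
Whether $u$ is good is determined within its $0$-slice. In the first condition
the $b$ events are independent. So, using Markov's inequality for the second
condition, $u$ is in the core but not good with probability at most
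$8\delta/\xi+o(1)$. Fix $\delta$ so that this is at most $2^{-30}\theta$, and
so that $5\delta\le\theta^6/2$.

\begin{lemma}\label{lem:good}
Whp both of the following hold.
\begin{enumerate}
\item For every vertex $x$, at least $\theta b^2/4$ vertices of $x+T_0$ are
good.
\item Let $r\in\{1,2\}$, and let $\omega$ be any walk in $H_n$ of at most five
steps, with directions outside $U_r$, from a good vertex $u$ to a good vertex
$v$. Then for at least $\theta^8b^2/32$ of the $t=e_i+e_j\in T_r$, the walk
\begin{equation}\label{eq:route}
u,\quad u+e_i,\quad \omega+t,\quad v+e_j,\quad v
\end{equation}
is contained in $\Gamma_0\cup\Gamma_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $x+T_0$ lie in distinct $0$-slices, so they are good
independently, each with probability at least $\theta/2$. Thus (1) fails at $x$
with probability $e^{-\Omega(n^2)}$.

For (2), fix a walk $\omega$ without regard to whether its ends are good. Say
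that $t\in T_r$ succeeds if $\omega+t$ has its vertices in the core and its
edges in $\Gamma_r$. By Harris' inequality this has probability at least
$\theta^6-5\delta\ge\theta^6/2$. The translates lie in distinct $r$-slices, so
these events are independent. Let $X\subset U_r'$ and $Y\subset U_r''$ have
size at least $\theta b/2$. Then at least $\theta^8b^2/16$ pairs in
$X\times Y$ succeed, except with probability $e^{-\Omega(n^2)}$. There are only
$e^{O(n)}$ choices of $\omega,X,Y$, so whp this holds for all of them.

Now suppose that $u,v$ are good. Take for $X$ the set of $i$ with $u+e_i$ in
the core, and for $Y$ the set of $j$ with $v+e_j$ in the core. Among the
successful pairs, at most $2\xi b^2$ have one of the first two or last two
steps of \eqref{eq:route} outside $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix an outcome satisfying Lemma~\ref{lem:good}.

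{\em The vertex map.} Let each $x$ spread a unit of mass uniformly over the
good vertices of $x+T_0$. Every vertex receives at most
$C_2=\lceil4/\theta\rceil$. This fractional assignment stays within the
subcubes spanned by the directions of $U_0$, which we call {\em cells}. By
integrality of bipartite flows, in each cell it is an average of integral
assignments of load at most $C_2$. Sample one of these independently in each
cell. This gives a map
\[
f(x)=x+e_{i(x)}+e_{j(x)},\qquad i(x)\in U_0',\quad j(x)\in U_0'',
\]
with good values and load at most $C_2$. Each possible value of $f(x)$ has
probability at most $4/(\theta b^2)$. Put $x^*=x+e_{i(x)}$.

For an edge $e$ with direction in $U_0$ and for $r\in\{1,2\}$, let $A_{e,r}$ be
the number of pairs $(x,t)$, $t\in T_r$, such that $e+t$ is $xx^*$ or
$x^*f(x)$. For a given $t$, the number of such $x$ is at most $2C_2$ and has
mean at most $8/(\theta b)$. Different $t$ involve different cells. So
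$A_{e,r}$ is a sum of independent bounded variables with mean $O(n)$. For a
large constant $C_3$, Chernoff's bound gives $\P(A_{e,r}>C_3n)\le4^{-n}$. Hence
we can fix $f$ with $A_{e,r}\le C_3n$ for all $e$ and $r$.

{\em The paths.} Given an edge $xy$, choose $r\in\{1,2\}$ so that its direction
is not in $U_r$. Apply Lemma~\ref{lem:good}(2) to the walk
\[
\omega=(f(x),\,x^*,\,x,\,y,\,y^*,\,f(y)),
\]
and choose uniformly among the walks \eqref{eq:route} that it provides. Each
has probability $O(n^{-2})$. We claim that any edge $e$ is used by $O(n^2)$
pairs $(xy,t)$.
\begin{itemize}
\item If $e$ is the first step, then $i$ is determined and $u$ is an end of
$e$. There are $b$ choices of $j$, and at most $C_2n$ choices of $xy$ for each
$u$.
\item If $e$ is the second step, then $j$ is determined. There are $b$ choices
of $i$, then two of $u$, and then at most $C_2n$ of $xy$. The last two steps
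are symmetric to the first two.
\item If $e$ is the translate of $xy$, then $t$ determines $xy$.
\item The remaining four steps account for at most $n(A_{e,1}+A_{e,2})$ pairs.
\end{itemize}
So each edge of $\Gamma_0\cup\Gamma_1\cup\Gamma_2$ is used with total
probability $O(1)$. Replace each step by a random open path from the
corresponding routing, and erase loops. Each edge $xy$ now has a distribution
on open paths from $f(x)$ to $f(y)$. These have length at most $\ell_0=O(L)$,
and every open edge is used with total probability $O(L/p)$.

{\em Rounding.} We use the method of Beck and Fiala \cite{bf}, applied to
routing in \cite{karp}. Suppose that $a>0$ paths have weight strictly between 0
and 1. At most $a/2$ edges of $H_n$ own such a path, since each owner has at
least two. Fewer than $a/2$ open edges lie on more than $2\ell_0$ such paths.
We can therefore move these $a$ weights along a line, preserving the total
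weight of each owner and the total weight through each of these open edges,
until one more weight becomes 0 or 1. Repeat until all weights are 0 or 1. The
weight through an open edge changes only once it lies on at most $2\ell_0$
undecided paths, so it grows by at most $2\ell_0$. The final congestion is
$O(L/p)$.
\end{proof}

\section{The Lower Bound}

We begin with a count of short cycles, in the manner of \cite{ab}.

\begin{lemma}\label{lem:cycles}
Suppose that $p\ge1/n$ and $L\ge1000$, and put $J=\lfloor L/100\rfloor$. Whp
only $o(pnN/L)$ edges lie on open cycles of length at most $2J$. Moreover, whp
all but $o(nN)$ edges $xy$ of $H_n$ have $d_p(x,y)\ge L/100$.
\end{lemma}

\begin{proof}
Let $S=\sum_{j=2}^J(jnp^2)^j$. By \eqref{eq:closed}, the expected number of
edges on such cycles is at most $NS$. Likewise the ends of a given edge are
joined by an open path of length less than $2J$ with probability at most
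$p+S/(np)$. By minimality of $L$,
\[
np^2<\frac{n^{1/(L-1)}}{L-1}.
\]
In particular $p=o(1)$, and it suffices to show that $S=o(np/L)$. If
$L-1\ge\log n$, then $S\le\sum_{j=2}^J(ej/(L-1))^j=O(L^{-2})$. Otherwise
$S\le Ln^{1/99}$, while $np\ge\sqrt{n/L}$. Either bound is sufficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Consider an embedding with latency at most $L/p$, and note that $L/p\le4n^2$.
Then any vertex of $H_{n,p}$ lies on the paths of at most $4n^3$ edges of
$H_n$.

If $L\ge1000$, let $G$ be $H_{n,p}$ without the edges on cycles of length at
most $2J$, and put $\rho=J/20$. Otherwise let $G=H_{n,p}$ and $\rho=0$. In both
cases a ball of radius $12\rho$ in $G$ is a tree. Call an edge of $H_n$
{\em short} if its path lies in $G$ and has length at most $\rho$. We claim
that at least a fraction $1/240$ of the edges are not short.

Suppose otherwise. Take four disjoint sets of $m=\lfloor n/4\rfloor$
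coordinates, and choose $i_r,j_r$ independently and uniformly from the $r$-th
set. Given a vertex $z$, put $u=z+\sum e_{i_r}$ and $v=z+\sum e_{j_r}$. Walk
from $z$ to $u$ along $i_1,\dots,i_4$, and then from $u$ to $v$ along
$i_1,j_1,\dots,i_4,j_4$. If $z$ is uniform, each of these twelve edges is
uniform on a set containing at least a fifth of all edges. So we can fix $z$
for which all twelve are short with probability at least $3/4$. On this event
the image of the walk stays in the ball $T$ of radius $12\rho$ around $f(z)$ in
$G$.

Since $T$ is a tree, it has a vertex $w$ such that each component of $T-w$
contains $f(u)$ with probability at most $1/2$. The vertices $f(u),f(v)$ are
independent and have the same law, so they lie in the same component with
probability at most $1/2$. Hence with probability at least $1/4$ the image of
the walk from $u$ to $v$ contains $w$. Each of the eight edges of that walk is
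uniform on a set of $m^4$ edges. So $w$ lies on at least $m^4/32>4n^3$ paths,
a contradiction which proves the claim.

By Lemma~\ref{lem:cycles} and the bound $L/p$ on the congestion, only $o(nN)$
paths leave $G$. So a constant fraction of the paths are longer than $\rho$,
and their total length is at least an absolute constant times $LnN$. Whp there
are at most $pnN$ open edges, and the bound on the congestion follows.
\end{proof}

\section{Distortion in $L_1$}

Let $p$ be dense or sparse, and write $E=|E(H_n)|$. Let $\eta\le1$ be given by
Lemma~\ref{lem:resil} for $Q=H_n$ and $\delta=\theta^2/100$. Call a pair $x,y$
{\em far} if $x,y\in\G$ and $d_p(x,y)\ge L/100$.

\begin{lemma}\label{lem:cut}
If $L\ge1000$, then whp the following holds. Let $G$ be obtained from $H_{n,p}$
by deleting at most $\eta pE/2$ edges. No random partition of the vertices into
two sets separates each edge of $G$ with probability at most $\eta/40$, and
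each far pair with probability at least $0.4$.
\end{lemma}

\begin{proof}
By Harris' inequality the expected number of core edges is at least
$\theta^2E$. This number is concentrated, since the core is independent in
different subcubes spanned by $W$. By \cite{bkl} and monotonicity in $p$, whp
all but $o(N)$ core vertices are in $\G$. So by Lemma~\ref{lem:cycles}, whp at
least $\theta^2E/3$ core edges are far pairs. Also whp there are at most $2pE$
open edges.

Suppose there is such a partition. With probability at least $0.9$ it
separates at most $\eta pE/2$ edges of $G$. Apply Lemma~\ref{lem:resil} with
$D$ consisting of these edges and the deleted ones. It shows that at most
$\theta^2E/100$ core edges are then separated. So the expected fraction of far
core edges that are separated is at most $0.1+0.03<0.4$.
\end{proof}

A map $F$ from a finite set to $L_1$ satisfies
$\|F(x)-F(y)\|=\sum_Sw_S|1_S(x)-1_S(y)|$ for some weights $w_S\ge0$. Put
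$\tau=\eta/40$. Take each set $S$ an independent Poisson$(\tau w_S)$ number of
times, and form the symmetric difference. The resulting partition separates
$x$ from $y$ with probability
\begin{equation}\label{eq:cut}
\tfrac12\big(1-e^{-2\tau\|F(x)-F(y)\|}\big)\le\tau\|F(x)-F(y)\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
For the lower bound we may assume $L\ge1000$. Suppose that $F:\G\to L_1$ is
1-Lipschitz with distortion at most $\tau L/100$. Then \eqref{eq:cut} is at
most $\tau$ for open edges and exceeds $0.4$ for far pairs. This contradicts
Lemma~\ref{lem:cut}. In the sparse case the remaining assertions follow from
Bourgain's theorem, since $L$ and $\log N$ are both of order $n$.

It remains to prove the upper bound in the dense case. Let $t(x)$ be the
$d_p$-distance from $x$ to the set of good vertices. We first show that whp
\begin{equation}\label{eq:ball}
|\{y:d_p(x,y)<t(x)\}|\le n^4\qquad\text{for all }x\in\G .
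\end{equation}
Run a breadth first search from $x$, and reveal all the data of a $0$-slice
when it is first entered. The vertex of entry is good with conditional
probability at least $1-2^{-30}$. So the first $b$ entries all fail to be good
with probability at most $4^{-n}$. While fewer than $b$ slices have been
entered, the vertex being processed has at least $b$ unexamined edges to new
slices. One of them is open with probability at least $1/2$. So the probability
that $n^2$ vertices are processed before $b$ slices are entered is also at most
$4^{-n}$. Thus whp, for every $x\in\G$, a good vertex is found while processing
the first $n^2$ vertices. Hence at most $n^2$ vertices are within distance
$t(x)-2$ of $x$, and \eqref{eq:ball} follows.

Lemma~\ref{lem:good}(2), applied to the walk $(u,u^*,f(u))$, gives
$d_p(u,f(u))=O(L)$ for every good $u$. Together with the embedding this shows
that $d_p(u,v)=O(L\,d(u,v))$ for good $u,v$. Passing through nearest good
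vertices, we get for all $x,y\in\G$
\begin{equation}\label{eq:upper}
d_p(x,y)=O(L)\big(d(x,y)+\max(t(x),t(y))\big).
\end{equation}

We now use a local form of Bourgain's embedding \cite{bo}. Let
$q=\lceil4\log_2n\rceil+1$. For $1\le j\le q$, let $S_j$ contain all good
vertices, and each other vertex of $\G$ independently with probability
$2^{-j}$. Put $F_j(x)=d_p(x,S_j)$, regarded as an element of $L_1$ of the
probability space. The map
\[
F(x)=(x,\,t(x),\,F_1(x),\dots,F_q(x))
\]
into the $\ell_1$ sum is $(q+2)$-Lipschitz.

Given $x\ne y$, let $R=\min(d_p(x,y)/2,\,t(x),\,t(y))$. Let $\rho_j$ be the
least radius at which the closed $d_p$-balls around $x$ and $y$ both have at
least $2^j$ points, or $R$ if that is smaller. Then $\rho_0=0$, and $\rho_q=R$
by \eqref{eq:ball}. Suppose that $\rho_j>\rho_{j-1}$. One of the two open balls
of radius $\rho_j$ has fewer than $2^j$ points, and it has no good vertex. The
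closed ball of radius $\rho_{j-1}$ around the other point is disjoint from it,
and has at least $2^{j-1}$ points. With probability bounded below, $S_j$ misses
the first ball and meets the second. Then
$|F_j(x)-F_j(y)|\ge\rho_j-\rho_{j-1}$. Summing over $j$, we find that
$\|F(x)-F(y)\|$ is at least a constant times
\[
d(x,y)+|t(x)-t(y)|+R\ \ge\ d(x,y)+\min\big(d_p(x,y)/2,\ \max(t(x),t(y))\big).
\]
By \eqref{eq:upper} this is at least a constant times $d_p(x,y)/L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Let $p=2/n$, so that $J=\lfloor L/100\rfloor$ is of order $n$. Delete from
$H_{n,p}$ the edges on cycles of length at most $2J$, and the edges at vertices
of degree more than $\Delta$. Let $\Delta$ be a large constant. By
Lemma~\ref{lem:cycles} and Markov's inequality, with probability at least $1/2$
we delete at most $\eta pE/2$ edges. For each large $n$ fix such an outcome
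$G_n$ that satisfies Lemma~\ref{lem:cut}. The family consists of the components
of the graphs $G_n$.

Suppose the family coarsely embeds in Hilbert space, and hence in $L_1$. Apply
\eqref{eq:cut} in each component of $G_n$, and interchange the two sides
according to an independent fair coin for each component. Far pairs are then
separated with probability $1/2-o(1)$, and edges of $G_n$ with probability at
most $\tau$. This contradicts Lemma~\ref{lem:cut}.

Next suppose that bounded degree expanders $X$ have $C$-Lipschitz maps $\phi$
to components of $G_n$, with fibres of size $o(|X|)$. Necessarily $n\to\infty$.
For each edge of $X$ choose a path of length at most $C$ between the images of
its ends. Applying the expansion of $X$ to each coordinate shows that the
average of $d(\phi(u),\phi(v))$ over all pairs $u,v\in X$ is bounded. So for
any $\ep'>0$, all but $\ep'|X|$ vertices of $X$ are mapped into a Hamming ball
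of bounded radius. The paths of the edges between these vertices lie in a
subgraph $G'$ of $G_n$ with $n^{O(1)}$ vertices.

Weight each edge of $G'$ by the number of these paths through it. By region
growing \cite{lr}, an edge-weighted graph on $M$ vertices can be split into
connected parts of radius less than $J$ by deleting a fraction $O(\log M/J)$ of
the weight. Here this fraction is $o(1)$, and the parts are trees. Root them,
and delete the edges whose depth is in the lightest residue class modulo $s$.
The remaining parts have at most $\Delta^s$ vertices. Pull them back to $X$,
and let the exceptional vertices be singletons. This partitions $X$ into sets
of size $o(|X|)$, and cuts only $O(\ep'+1/s+o(1))|X|$ edges. For small $\ep'$
and large $s$ this contradicts the expansion of $X$.
\end{proof}

\section{Problems}

\begin{itemize}
\item Is the latency of order $L/p$ uniformly for $c/n\le p\le1$? What happens
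when $np$ tends to 1?

\item A simulation may compute the same value at several processors, and so
need not come from an embedding. Can such a simulation have slowdown $o(L/p)$?

\item Is $c_1(\G)$ of order $L$ when $1/2<\alpha<1$? Is $c_2(\G)$ of order
$L+\sqrt n$? The latter would give another transition at $\alpha=3/4$.

\item For $\alpha>1/2$ a path between two neighbours cannot be found by a local
search in polynomial time \cite{abow}. How much information must each vertex
store for the paths of Theorem~\ref{thm:main} to be followed efficiently?
\end{itemize}

\end{document}
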